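# The characteristic functions of a stable formality morphism, via two star exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that the Duflo, curvature, chain and associator functions of a stable formality morphism agree. His proof uses Dolgushev's classification of stable formality morphisms and the evaluation of Kontsevich's wheel integrals. We give a proof that uses neither. The L∞ relations imply a formula for star exponentials. Applying it to a Clifford algebra and to a solvable Lie superalgebra gives the equality of the Duflo and curvature functions, and also their even part.

## 1. Introduction

### The theorem

For $j\ge2$ consider the following graphs with ordered edges.

* The outward wheel $\Gamma_j^{III}$ has a hub $0$, rim vertices $1,\dots,j$, and edges
$$0\to1,\quad 1\to2,\quad 0\to2,\quad 2\to3,\quad\dots,\quad 0\to j,\quad j\to1 .$$
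* The inward wheel $\Gamma_j^{I}$ is obtained by reversing all these edges, keeping their order.
* $\Gamma_j^{II}$ is obtained from $\Gamma_j^{I}$ by replacing the hub with two ground vertices. The first spoke ends at the right one, and the other spokes end at the left one.
* The Shoikhet graph $\tilde\Gamma_j$ is $\Gamma_j^{III}$ with its hub as central vertex, together with an isolated ground vertex.

Let $a_j,b_j,w_j$ be the weights of $\Gamma_j^{I},\Gamma_j^{II},\Gamma_j^{III}$ in a stable formality morphism $\mathcal U$. Let $\tilde w_j$ be the weight of $\tilde\Gamma_j$ in an extension of $\mathcal U$ to chains. Let $\phi_j$ be the coefficient of $X^{j-1}Y$ in a Drinfeld associator $\Phi$. Put
$$f^{\rm Duflo}=\sum_{j\ge2}\frac{a_j-b_j}{j}t^j,\qquad f^{\rm curv}=\sum_{j\ge2}\frac{w_j}{j}t^j,\qquad f^{\rm chain}=\sum_{j\ge2}\frac{\tilde w_j}{j}t^j,\qquad f^{\rm assoc}=\sum_{j\ge2}\frac{\phi_j}{j}t^j,$$
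and
$$\ell(t)=\log\frac{\sinh(t/2)}{t/2}.$$

**Theorem** (Willwacher [W1, Theorem 1 and Remark 3]). *Let $\mathcal U$ be any stable formality morphism of cochains.*

1. *$f^{\rm Duflo}=f^{\rm curv}$, and $f^{\rm curv}(t)+f^{\rm curv}(-t)=-\ell(t)$.*
2. *If $\mathcal U$ is obtained from an associator $\Phi$, as recalled in §7, then $f^{\rm curv}=f^{\rm assoc}$.*
3. *For every extension $(\mathcal U,\mathcal V)$ to cochains and chains, $f^{\rm curv}=f^{\rm chain}$.*

### Previous work

The only proof for general $\mathcal U$ that I know is that of [W1]. It first shows that the functions are homotopy invariant. It then uses Dolgushev's theorem [D], that the graph complex acts transitively on homotopy classes, to reduce to Kontsevich's morphism. That case is settled by quoting Kontsevich's computation of the Duflo function [K, §8], Van den Bergh's computation of the outward wheel integrals [V], and the coefficients of the Knizhnik–Zamolodchikov associator [LM].

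Other arguments treat particular morphisms. Kontsevich's outward wheel weights can also be found from the quantization of coisotropic submanifolds ([W3]; also Torossian, as reported in [V]). The wheel weights of the Rossi–Willwacher family [RW] are studied in [BaPP].

### What is new

The new contribution is a direct algebraic proof of part 1, in §§3–5. It rests on one identity, Proposition 2. Two applications of that identity give
$$f^{\rm curv}(t)+f^{\rm curv}(-t)=-\ell(t),\tag{A}$$
$$f^{\rm curv}(t)+f^{\rm Duflo}(-t)=-\ell(t).\tag{B}$$
Subtracting them proves part 1. Identity (A) also replaces the integral computations in part 2.

The proof therefore needs no classification theorem, no homotopies between formality morphisms, no form of Duflo's theorem, and none of the three computations quoted above. Parts 1 and 3 use only the defining equations. Part 2 also uses the constructions that occur in its statement and their reflection symmetry.

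The graph used in §6 and the variation argument in §7 are Willwacher's [W1, W2]. They are short, and we prove them in full.

## 2. Conventions

We work over $\mathbb R$ or $\mathbb C$. The paper [W1] leaves some signs implicit, so we state those we need.

**Graphs and operators.** A graph has $k$ labelled aerial vertices, $m$ ordered ground vertices, and an ordered list of edges starting at aerial vertices. As in [K], loops and parallel edges are excluded. Oppositely directed edges are allowed.

Let $A$ be the polynomial algebra on finitely many even or odd coordinates $z^\alpha$. Polyvector fields are elements of $A[p_\alpha]$, where the *momentum* $p_\alpha$ has parity opposite to $z^\alpha$. An edge $i\to l$ stands for the odd operator
$$\sum_\alpha\partial^{(i)}_{p_\alpha}\partial^{(l)}_{z^\alpha}.$$
Derivatives act from the left, with the Koszul sign rule. To evaluate $D_\Gamma$, put polyvector fields at the aerial vertices and functions at the ground vertices. Apply the edge operators, starting with the first edge. Then multiply and set all momenta to zero.

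We use the Schouten bracket in its odd, graded symmetric form. For even $F$,
$$\{F,\cdot\}=\sum_\alpha(\partial_{p_\alpha}F)\,\partial_{z^\alpha}+(\partial_{z^\alpha}F)\,\partial_{p_\alpha}.$$

A *stable formality morphism* is a system of weights $c_\Gamma$, for graphs with $2k+m-2$ edges, such that $\mathcal U_k=\sum c_\Gamma D_\Gamma$ is an L∞ quasi-isomorphism on every $\mathbb R^n$ and $\mathcal U_1$ is the Hochschild–Kostant–Rosenberg map. The weights are invariant under relabelling aerial vertices and alternating in the edge order. The sum is over labelled graphs, with one edge order for each.

With this normalization Kontsevich's weights are his integrals without prefactors, as in [W1]. The one-vertex graph has weight $1$. The graph with one aerial vertex pointing to two ground vertices has weight $\frac12$. We give weight zero to graphs with loops or parallel edges.

The following observation is standard; compare [RW, §2].

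**Lemma 1.** *The L∞ equations hold graph by graph. Hence they also hold in the presence of odd coordinates.*

*Proof.* By the Leibniz rule each equation expands as $\sum R_\Gamma D_\Gamma=0$, where $R_\Gamma$ depends only on the weights. Fix $\Gamma$ and take one even coordinate for each of its edges. At each vertex put the product of the coordinates of its incoming edges and the momenta of its outgoing edges. At the origin $D_\Gamma$ gives $\pm1$, and every other graph gives zero. So $R_\Gamma=0$. ∎

For a graph without ground vertices, the equation $R_\Gamma=0$ reads
$$\sum_e\pm c_{\Gamma/e}+\sum_S\pm c_{\Gamma|S}\,c_{\Gamma/S}=0.\tag{1}$$
The first sum comes from the Schouten bracket and contracts an edge $e$. The second comes from the Gerstenhaber bracket. It runs over nonempty proper sets $S$ of vertices with no edge leaving $S$, and collapses $S$ to a ground vertex.

**Twisting.** Let $P$ be even with $\{P,P\}=0$, and set
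$$\mathcal U^P_k(F_1,\dots,F_k)=\sum_{n}\frac1{n!}\,\mathcal U_{k+n}(F_1,\dots,F_k,P,\dots,P).$$
The L∞ equations with zero, one and two inputs other than $P$ say the following. The product of $A$ plus $\mathcal U_0^P$ is a possibly curved A∞ structure $(m_0,m_1,m_2,\dots)$. If $\delta$ is its Hochschild differential, then
$$\delta\,\mathcal U_1^P(F)=\pm\,\mathcal U_1^P(\{P,F\}).\tag{2}$$
If $q$ is odd, $F$ is even and $\{P,F\}=0$, then
$$\mathcal U_1^P(\{q,F\})+\mathcal U_2^P(\{P,q\},F)=\pm[\mathcal U_1^P(q),\mathcal U_1^P(F)]\pm\delta\,\mathcal U_2^P(q,F).\tag{3}$$
There is no relative sign on the left because only one input is odd. The signs on the right do not depend on $q$ or $F$, and we will not need their values. We write $C_m$ for the component of a cochain $C$ with $m$ arguments.

**Affine Poisson structures.** Let $\pi$ be an even Poisson bivector whose coefficients have degree at most one. Each copy of $\pi$ in a graph emits two edges and receives at most one. It lowers the polynomial degree, so the twisted sums are finite.

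Counting edges shows that the twisted A∞ structure is just an associative product $\star$. It also shows that for $g\in A$,
$$\hat g:=\mathcal U_1^\pi(g)$$
is a function.

Since $k>0$ copies of $\pi$ cannot receive $2k$ edges, we have $\hat1=1$ and $1\star1=1$. Left and right $\star$-multiplication by $1$ are therefore idempotent. Each is the identity plus a degree-lowering operator, so each is invertible and hence is the identity. Thus $1$ is the unit of $\star$.

## 3. A formula for star exponentials

Adjoin to $A$ an odd coordinate $\xi$, with even momentum $u$.

**Proposition 2.** *Let $\pi$ be as above. Let $g,h\in A$ be even, with $\{\pi,g\}=0$, and put $v=\{\pi,h\}$. Then, as formal series in $t$,*
$$\mathcal U_1^{\pi+v\xi}\big(g\,e^{t(u+h)}\big)_0\Big|_{\xi=0}=\hat g\star e_\star^{\,t\hat h}.\tag{4}$$

The idea is that $\pi+v\xi$ is the gauge transform of $\pi$ by the function $\xi h$, and we differentiate along this transformation.

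*Proof.* For a scalar $\beta$ put
$$P=\pi+\beta v\xi,\qquad F=g\,e^{t(u+\beta h)}.$$
We have $v\xi=\{\pi,\xi h\}$ and $\xi^2=0$, so $\{P,P\}=0$.

The operator $\{h,\cdot\}$ has square zero and anticommutes with $\{g,\cdot\}$. Hence $\{h,v\}=\{g,v\}=0$, and
$$\{P,g\}=0,\qquad \{P,h\}=v,\qquad \{P,u\}=-\beta v.$$
So $\{P,F\}=0$, and by (2) the cochain $C=\mathcal U_1^P(F)$ is a cocycle. The sums are again finite in each order in $t$, because the degree in $u$ bounds the number of copies of $v\xi$.

As $P$ does not contain $u$, the operations $m_i$ never differentiate $\xi$. They therefore involve at most one copy of $v\xi$. Counting edges and using (2) for $\pi$, we get
$$m_2=\star,\qquad m_1=\pm\beta\xi\,\mathcal U_1^\pi(v)=\pm\beta\xi\,[\hat h,\cdot]_\star,\qquad m_i=0\ \text{ otherwise}.$$
In particular $m_1$ kills $\xi$ and $\hat h$, and its values are multiples of $\xi$. Write $\equiv$ for equality modulo $\xi$. The equation $(\delta C)_2(\xi,\hat h)=0$ becomes
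$$C_1(\xi\hat h)\equiv C_1(\xi)\star\hat h.\tag{5}$$

Now apply (3) to $q=\xi h$. Here
$$\{q,F\}=thF=\partial_\beta F,\qquad \{P,q\}=v\xi=\partial_\beta P,\qquad \mathcal U_1^P(q)=\xi\hat h.$$
The left side of (3) is thus $\partial_\beta C$. The component of the $\delta$-term with no arguments is a value of $m_1$. So, for a fixed sign $\varepsilon$,
$$\partial_\beta C_0\equiv\varepsilon\,C_1(\xi\hat h).\tag{6}$$

Apply (3) also to $q=\xi$. Here $\{q,F\}=tF$, $\{P,q\}=0$ and $\mathcal U_1^P(q)=\xi$. With the same sign $\varepsilon$,
$$t\,C_0\equiv\varepsilon\,C_1(\xi).\tag{7}$$

Equations (5)–(7) give $\partial_\beta C_0\equiv t\,C_0\star\hat h$. At $\beta=0$ no input contains $\xi$, so $C_0=\hat g$. Solving this differential equation and setting $\beta=1$ gives (4). ∎

By linearity, (4) also holds when $g$ is a formal series in $t$.

## 4. Outward wheels

Fix a finite list $\Lambda$ of numbers and write $\sigma_j=\sum_{\lambda\in\Lambda}\lambda^j$. Let $\lambda_1,\dots,\lambda_n$ consist of $N$ copies of $\Lambda$. Take odd coordinates $\zeta_1,\dots,\zeta_n$ with even momenta $p_i$, and put
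$$E=\sum_i\lambda_i\zeta_ip_i .$$
The integer $N$ will count the cycles in a graph. The coefficients of the scalar series below are polynomials in $N$, and $O(N^2)$ denotes terms divisible by $N^2$.

We use one sign computation. For an odd variable $\eta$,
$$\partial_{\zeta_i}\partial_\eta(\eta E)=\lambda_ip_i .$$
Consider a directed cycle of $j$ copies of $\eta E$, each with a spoke that removes its $\eta$. Order the edges so that each spoke is immediately followed by the rim edge *entering* its rim vertex. Each such pair of edges is an even operator, so no further signs occur, and
$$\text{the cycle contributes the factor }\ \textstyle\sum_i\lambda_i^j=N\sigma_j.\tag{8}$$

**Lemma 3.** *For every polynomial $g(\zeta)$,*
$$\mathcal U_1^{E\xi}(g\,e^{tu})_0\big|_{\xi=0}=W(t)\,g,$$
*where $W$ is a scalar series independent of $g$, and*
$$W(t)=1-N\sum_{\lambda\in\Lambda}f^{\rm curv}(\lambda t)+O(N^2).$$

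*Proof.* A contributing graph $\Gamma$ has a hub $0$ carrying $ge^{tu}$, and satellites carrying $E\xi$. Each satellite $r$ receives a spoke $0\to r$, which removes its $\xi$. It emits exactly one edge $r\to r^+$.

Suppose some satellite $r$ receives no edge from a satellite. We show that $c_\Gamma=0$. Subdivide its spoke as $0\to r'\to r$, and apply (1) to the resulting graph.

* Contracting any of the three edges of the path $0\to r'\to r\to r^+$ gives $\Gamma$.
* Every other edge is $0\to s$ or $s\to s^+$ for a satellite $s\ne r$. If $s^+=0$, its contraction creates a loop. Otherwise it creates an edge parallel to the spoke of $s^+$.
* A proper set $S$ with no outgoing edge cannot contain the hub. It therefore contains a cycle of at least two satellites, and their spokes become parallel when $S$ is collapsed.

Thus (1) reads $\pm c_\Gamma\pm c_\Gamma\pm c_\Gamma=0$. Whatever the signs, $c_\Gamma=0$.

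In the remaining graphs $r\mapsto r^+$ is a permutation of the satellites. These graphs are unions of outward wheels with a common hub. They do not differentiate $g$, and each cycle gives a factor $N$.

A single $j$-cycle gives $-N\sigma_jt^j$. Indeed, compared with (8) there is a sign $(-1)^j$ from $E\xi=-\xi E$, and a sign $(-1)^{j-1}$ from cyclically shifting the rim edges in the order of $\Gamma_j^{III}$. This graph has $(j-1)!$ labellings, so its coefficient is $w_j(j-1)!/j!=w_j/j$. ∎

## 5. Proof of part 1

### A Clifford algebra gives (A)

We extract the top coefficient of a Clifford exponential, as in the supertrace calculations of index theory [MQ].

Take odd coordinates $\zeta_i,\bar\zeta_i$ for $1\le i\le N$, with momenta $p_i,\bar p_i$. Put
$$\pi=\sum_ip_i\bar p_i,\qquad H_i=\zeta_i\bar\zeta_i,\qquad h=\sum_iH_i,\qquad g=1.$$
Then $v=\sum_i(\bar\zeta_i\bar p_i-\zeta_ip_i)$, which is the field $E$ for $\Lambda=(1,-1)$.

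Since $\pi$ is constant, its edges can end only on functions. There are no parallel edges, so $\hat h=h$ and
$$\zeta_i\star\bar\zeta_i=\tfrac12+H_i,\qquad \bar\zeta_i\star\zeta_i=\tfrac12-H_i,\qquad \bar\zeta_i\star\bar\zeta_i=0.$$
By associativity $(\frac12+H_i)\star(\frac12-H_i)=0$, that is, $H_i\star H_i=\frac14$. Functions involving disjoint sets of indices multiply in the ordinary way. The right side of (4) is therefore
$$\prod_i\big(\cosh(t/2)+2\sinh(t/2)\,H_i\big).$$
Its coefficient of the top monomial $H_1\cdots H_N$ is $(2\sinh(t/2))^N$.

On the left side of (4), each copy of $\pi$ lowers the degree in the variables $\zeta,\bar\zeta$ by two, while $E\xi$ preserves it. So the top monomial comes only from graphs without $\pi$, applied to the top term $t^NH_1\cdots H_N$ of $e^{th}$. By Lemma 3 its coefficient is $t^NW(t)$.

Hence $W(t)=e^{N\ell(t)}$ for every $N$. The terms linear in $N$ give (A).

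### A solvable Lie superalgebra gives (B)

Take $\Lambda=(1,1,1,-3)$. Then $\sigma_1=0$, and $\sigma_j\ne0$ for all $j\ge2$. Add to the $\zeta_i$ an even coordinate $x$ with odd momentum $\theta$, and put
$$\pi=\theta E,\qquad \omega=\zeta_1\cdots\zeta_{4N}.$$
Then $\{\pi,\pi\}=0$ and $\{\pi,x\}=E$. Since $E\omega=0$ and $\sigma_1=0$,
$$\{\pi,\omega\,G(x)\}=0\quad\text{for every }G.\tag{9}$$

Each copy of $\pi$ in a graph must differentiate an $x$. So $\star$ is the ordinary product on functions of $\zeta$, and $[x,\zeta_i]_\star=-\lambda_i\zeta_i$.

**Lemma 4.** *We have $\widehat{\omega e^{sx}}=Z(s)\,\omega\star e_\star^{sx}$, where $Z$ is a scalar series with*
$$Z(s)=1+N\sum_{\lambda\in\Lambda}\big(f^{\rm Duflo}(\lambda s)+\ell(\lambda s)\big)+O(N^2).$$
*Also $\hat x=x$.*

*Proof.* Take odd parameters $\epsilon_i$, and put $Y=\sum\epsilon_i\zeta_i$ and $X=sx+Y$. We compute $\widehat{e^X}$ and $e^{rX}\star X$ by the usual analysis of graphs for a linear Poisson structure [K, §8].

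A copy of $\pi$ with both edges ending on functions of $X$ gives zero, because $X$ is linear and $\{X,\{X,\pi\}\}=0$. So each copy sends at least one edge to another copy. Each also receives at most one edge. The copies therefore form disjoint cycles, and their remaining edges are spokes acting as $\partial_x$.

The edge orders of $\Gamma_j^{I}$ and $\Gamma_j^{II}$ are those of (8). This gives
$$\widehat{e^X}=\Big(1+N\sum_j\frac{a_j}{j}\sigma_js^j+O(N^2)\Big)e^X.$$
Cycles have length at least two, so in particular $\hat x=x$.

In $e^{rX}\star X$, the graphs with no edge to the right argument sum to $(e^{rX}\star1)X=Xe^{rX}$. The others have exactly one such edge. Hence
$$e^{rX}\star X=(X+B(r))\,e^{rX},\qquad B(r)=N\sum_jb_j\sigma_js^jr^{j-1}+O(N^2),$$
with $B$ scalar. It follows that $e_\star^{rX}=\exp\big(\int_0^rB\big)e^{rX}$, since both sides solve $\partial_rK=K\star X$ with $K(0)=1$. Combining the two formulas,
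$$\widehat{e^X}=J(s)\,e_\star^X,\qquad J(s)=1+N\sum_{\lambda\in\Lambda}f^{\rm Duflo}(\lambda s)+O(N^2).\tag{10}$$

Next, $M(r)=e_\star^{rX}\star e_\star^{-rsx}$ satisfies $M'=M\star\sum_ie^{-rs\lambda_i}\epsilon_i\zeta_i$. The elements $\epsilon_i\zeta_i$ commute and have square zero, so
$$e_\star^X=\prod_i\Big(1+\frac{1-e^{-\lambda_is}}{\lambda_is}\,\epsilon_i\zeta_i\Big)\star e_\star^{sx}.$$
Also $e^X=e^{sx}\prod_i(1+\epsilon_i\zeta_i)$. Comparing the coefficients of $\epsilon_1\cdots\epsilon_{4N}$ in (10) gives the claim with
$$Z(s)=J(s)\prod_i\frac{1-e^{-\lambda_is}}{\lambda_is}=J(s)\exp\Big(N\sum_{\lambda\in\Lambda}\ell(\lambda s)\Big).$$
The last equality uses $\sigma_1=0$. ∎

By (9) we may apply Proposition 2 with
$$h=x,\qquad g=\omega e^{-tx}.$$
By Lemma 4, the right side of (4) is $Z(-t)\,\omega$.

On the left side, $ge^{t(u+h)}=\omega e^{tu}$. No input depends on $x$, so graphs containing $\pi$ vanish. By Lemma 3 the left side is $W(t)\,\omega$.

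Hence $W(t)=Z(-t)$ for every $N$. The terms linear in $N$ give
$$\sum_{\lambda\in\Lambda}\big(f^{\rm curv}(\lambda t)+f^{\rm Duflo}(-\lambda t)+\ell(\lambda t)\big)=0.$$
Dividing the coefficient of $t^j$ by $\sigma_j\ne0$ gives (B). Together, (A) and (B) prove part 1. ∎

## 6. Proof of part 3

A Shoikhet graph [S] has an additional central vertex $*$ with no incoming edges. The form $\mathcal V_k(F_1,\dots,F_k;c)$ is defined by its contractions with constant polyvectors $\kappa$: the function part of $\iota_\kappa\mathcal V_k$ is $\sum\tilde c_\Gamma D_\Gamma$, with $\kappa$ placed at $*$ and the chain $c$ at the ground vertices. Polyvector fields act on forms by $L_F=[d,\iota_F]$. Lemma 1 applies to the module equations with the same proof.

For even inputs $F_0,\dots,F_j$ and the Hochschild cycle $1$, the module equation is
$$\sum_iL_{F_i}\mathcal V(F_{\{i\}^c};1)-\sum_{S\neq\emptyset}\mathcal V\big(F_{S^c};\,\mathcal U(F_S)\cdot1\big)=\pm\sum_{i<l}\mathcal V\big(\{F_i,F_l\},F_{\{i,l\}^c};1\big).\tag{11}$$
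Here $F_S$ is the list of inputs indexed by $S$. For a single function $g$, the equation says $\mathcal V_0(g\cdot1)=L_g1=dg$.

Let $\Theta$ be the wheel $\Gamma_j^{III}$ with an extra edge $*\to0$ and an isolated ground vertex. We take the coefficient of $\Theta$ in (11).

*The right side* contributes nothing, because contracting any edge of the wheel creates parallel edges.

*In the second sum,* no edge can leave $S$, so $S$ is the rim or the whole wheel. Collapsing the rim makes the spokes parallel. The whole wheel contributes the part of
$$w_j\,d\big(D_{\Gamma_j^{III}}(F_0,\dots,F_j)\big)$$
in which $d$ falls on $F_0$.

*In the first sum,* the coefficients of $F_i$ are differentiated only by $d$. So vertex $i$ can receive only a central edge, which forces $i=0$. The edges leaving $0$ then come from the central edges of the graph of $\mathcal V$, so that graph is $\tilde\Gamma_j$.

To compare signs, take $F_0=z\kappa$, with $z$ an even coordinate and $\kappa$ even and constant. Then $L_{F_0}=dz\,\iota_\kappa+zL_\kappa$, and the $\Theta$-part of (11) is
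$$(\tilde w_j-w_j)\,dz\;D_{\Gamma_j^{III}}(\kappa,F_1,\dots,F_j)=0.$$
The last factor is nonzero for $\kappa=u^j$ and $F_1=\dots=F_j=E\xi$ with $\sigma_j\ne0$. Hence $\tilde w_j=w_j$. ∎

## 7. Proof of part 2

### The construction in the statement

We normalize associators as in [W1, Example 2], where $\phi_2=-1/24$. Thus $\log\Phi$ is a Lie series without linear terms, $\Phi(Y,X)=\Phi(X,Y)^{-1}$, and
$$\Phi(X,Y)\,e^{Y/2}\,\Phi(Y,Z)\,e^{Z/2}\,\Phi(Z,X)\,e^{X/2}=1\qquad(X+Y+Z=0).\tag{12}$$
We will not need the pentagon equation. The Alekseev–Torossian associator $\Phi_{AT}$ [AT, SW] is even, meaning $\Phi_{AT}(-X,-Y)=\Phi_{AT}(X,Y)$. This is the reflection symmetry of its defining integrals [AT].

Write $\Phi=\exp(\psi)\cdot\Phi_{AT}$ with $\psi\in\mathfrak{grt}_1$. Let $\gamma\in\mathsf{GC}_2$ be a degree zero cocycle corresponding to $\psi$. The morphism attached to $\Phi$ is $\mathcal U=\mathcal U^{K}\circ e^\gamma$, where $\mathcal U^K$ is Kontsevich's morphism.

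We write $\gamma(G)$ for the coefficient in $\gamma$ of a labelled undirected graph $G$ with ordered edges. It vanishes unless all vertices of $G$ are at least trivalent. The cocycle acts as the L∞ derivation $\sum\gamma(G)D_G$, where each edge is summed over both directions and momenta are not set to zero.

The correspondence between $\gamma$ and $\psi$ is the following explicit map ([W2, §9]; see also [BrPP]). A rooted binary tree $T$ with leaves labelled $X$ or $Y$ defines a Lie monomial $[T]$. Form a graph $G_T$ by gluing the $X$-leaves to a vertex $\mathsf x$, gluing the root and the $Y$-leaves to a vertex $\mathsf y$, and adding an edge $\mathsf{xy}$. Put this edge first. Order the edges of $T$ recursively: root edge, left subtree, right subtree. Then
$$\psi=\rho(X,Y)-\rho(Y,X),\qquad \rho=\sum_T\gamma(G_T)\,[T],\tag{13}$$
where the sum is over isomorphism classes of trees.

The overall sign in (13) is a convention tied to the direction of the two actions. We have chosen it to agree with [W1, §3].

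### The base point

Let $I$ be the ideal generated by $Y$. We compute modulo $I^2$ and write $t=\operatorname{ad}_X$. For any associator, with $f=f^{\rm assoc}$,
$$\Phi(X,Y)\equiv1+f'(t)Y,\qquad \Phi(Y,Z)\equiv1-f'(-t)Y,\qquad \Phi(Z,X)\equiv1+k(t)Y$$
for some series $k$. Exchanging $X$ and $Z$ inverts $\Phi(Z,X)$ and replaces $t$ by $-t$. So $k$ is odd.

Since $e^{Z/2}e^{X/2}\equiv1-\frac{1-e^{-t/2}}{t}Y$, equation (12) gives
$$f'(t)-f'(-t)+\frac12-\frac{1-e^{-t/2}}{t}+e^{-t/2}k(t)=0.$$
Multiply by $e^{t/2}$ and take even parts. This removes $k$ and leaves
$$f'(t)-f'(-t)=\frac1t-\frac12\coth\frac t2=-\ell'(t).$$
We recover the well-known identity $f(t)+f(-t)=-\ell(t)$. As $\Phi_{AT}$ is even, its function is $-\ell/2$.

Kontsevich's weight $w_j$ is the integral of $2j$ angle forms over $j$ points of the upper half-plane, with the hub fixed at $\sqrt{-1}$. The reflection $z\mapsto-\bar z$ negates each angle form and multiplies the orientation by $(-1)^j$. So $w_j=0$ for odd $j$. By (A), $f^{\rm curv}=-\ell/2$ for $\mathcal U^K$. Part 2 therefore holds for the pair $(\Phi_{AT},\mathcal U^K)$.

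### The variation

Let $G_j$ be the undirected graph underlying $\Gamma_j^{III}$, with the same edge order. We show that passing to $(\Phi,\mathcal U)$ adds $\gamma(G_j)$ to both $w_j$ and $\phi_j$.

Along the path $\mathcal U^K\circ e^{r\gamma}$ the weights satisfy
$$\partial_rc_\Gamma=\sum_S\pm\gamma(\Gamma|S)\,c_{\Gamma/S},$$
where $S$ is now collapsed to an aerial vertex. Take $\Gamma=\Gamma_j^{III}$. A subgraph with all valences at least three contains a rim vertex, and with each rim vertex it contains all its neighbours. It is therefore the whole wheel. The quotient is the one-vertex graph, of weight $1$. So $\partial_rw_j=\gamma(G_j)$.

The element $\exp(\psi)$ of the Grothendieck–Teichmüller group is a series congruent to $1+\psi$ modulo $I^2$. It acts by conjugating one argument of the associator by this series and then multiplying by it. Both $\psi$ and $\Phi_{AT}-1$ lie in $I$, so
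$$\Phi\equiv\Phi_{AT}+\psi\pmod{I^2}.$$

It remains to find the part of (13) that is linear in $Y$. The series $\rho$ has no terms linear in $X$, since for such trees $\mathsf x$ is bivalent. So $\rho(Y,X)$ does not contribute.

The only tree with $j$ leaves, exactly one $Y$, and $[T]\ne0$ is that of $\operatorname{ad}_X^{j-1}Y$. Its graph is the wheel with hub $\mathsf x$. Its edges are ordered spoke, rim edge, spoke, rim edge, and so on around the wheel, so the graph is $G_j$. Therefore
$$\psi\equiv\sum_j\gamma(G_j)\operatorname{ad}_X^{j-1}Y\pmod{I^2}.$$
Thus $\phi_j$ also increases by $\gamma(G_j)$. This proves part 2 and completes the proof of the theorem. ∎
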